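\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Bell-shaped sequences: a short proof]{A short proof of the characterisation \\ of bell-shaped sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A nonnegative sequence with limit zero is called bell-shaped when its difference of order $n$ has exactly $n$ changes of sign for each $n$. Kwaśnicki and Wszoła proved that the one-sided sequences of this kind are the convolutions of summable Pólya frequency sequences with completely monotone sequences tending to zero, and they described their generating functions. We give a short and elementary proof of their theorem. The key observation is that the $N$th term of the $n$th difference is a polynomial in $n$, whose zeroes lie in $N$ distinct unit intervals. The factorisation can be read off from these zeroes, with no inversion formula and no theory of Pick functions.
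\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A smooth function $f : \R \to [0, \infty)$ which vanishes at $\pm\infty$ is called \emph{bell-shaped} when, for each $n$, its $n$th derivative has exactly $n$ changes of sign, the fewest that Rolle's theorem allows. Hirschman~\cite{hirschman} showed that the support of such a function is never compact. The bell shape was established for one-sided stable densities by Simon~\cite{simon}, for hitting times of diffusions by Jedidi and Simon~\cite{js}, and for all stable densities by Kwaśnicki~\cite{kwasnicki}. The whole class was then described by Kwaśnicki and Simon~\cite{ks}.

The discrete theory is due to Kwaśnicki and Wszoła~\cite{kw}; for its use in the study of random walks, see~\cite{wszola}. Extend a sequence $a(k)$, $k \in \N = \{0, 1, 2, \ldots\}$, by zero to negative indices, and write $\Delta a(k) = a(k + 1) - a(k)$. The sequence is \emph{bell-shaped} when it is nonnegative, it tends to zero, and for each $n \in \N$ the doubly infinite sequence $\Delta^n a$ has exactly $n$ changes of sign. Our aim is to give a simple proof of the main result of~\cite{kw}.

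As in that paper, a function $\ph$ is called \emph{increasing-after-rounding} when $\tilde\ph \le \ph \le \tilde\ph + 1$ for some integer-valued increasing $\tilde\ph$. Monotonicity is always meant in the weak sense. The classes of sequences in item~\ref{it:b} below are recalled in Section~\ref{sec:pre}.

\begin{theorem}[Kwaśnicki and Wszoła; Theorem~1.1 in~\cite{kw}]
\label{thm:main}
The following three properties of a nonnegative sequence $a(k)$ are equivalent.
\begin{enumerate}[label={\rm(\alph*)}]
\item\label{it:a} It is bell-shaped.
\item\label{it:b} It equals $g * h$, where $g$ is a summable Pólya frequency sequence and $h$ is a completely monotone sequence with limit zero.
\item\label{it:c} There are $b \ge 0$, $c \in \R$ and a Borel function $\ph : \R \to [0, \infty)$ such that
\begin{equation}
\label{eq:main}
 \sum_{k = 0}^\infty a(k) x^k = \exp \biggl( b x + c + \int_{-\infty}^\infty \biggl( \frac{1}{s - x} - \frac{s}{1 + s^2} \biggr) \ph(s) \, ds \biggr)
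\end{equation}
for $x \in (0, 1)$, and:
\begin{enumerate}[label={\rm(\roman*)},ref={\rm(\roman*)}]
\item\label{c:1} on $(-\infty, 0)$, $\ph$ is integer-valued and decreasing;
\item\label{c:2} on $[0, 1]$, $\ph$ vanishes;
\item\label{c:3} on $(1, \infty)$, $\ph$ is increasing-after-rounding;
\item\label{c:4} $\int_{|s| > 2} s^{-2} \ph(s) \, ds < \infty$;
\item\label{c:5} $\int_1^2 (1 - \ph(s)) / (s - 1) \, ds = +\infty$.
\end{enumerate}
\end{enumerate}
Moreover, every triple $b, c, \ph$ as in~\ref{it:c} corresponds through~\eqref{eq:main} to a bell-shaped sequence.
\end{theorem}

\begin{remark}
\label{rem:idea}
The difficulty lies in the implication \ref{it:a}$\implies$\ref{it:c}. In~\cite{kw} the generating function $F$ is recovered from its moments by a discrete Post inversion formula. Decay estimates and repeated summation by parts bring in auxiliary Stieltjes functions, whose zeroes and poles are matched against the sign changes of $\Delta^n a$. Convergence theorems for Pick functions then complete the argument. The only other proof known to us comes from the two-sided theorem of~\cite{kw2}, which follows the same plan with another inversion formula and a harder compactness lemma.

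These proofs fix the order $n$ of the difference and sum over all indices. We fix the index $N$ and let the order vary. If $a(0) = 1$, then $\Delta^n a(N - n)$ is a polynomial in $n$ of degree $N$, and Rolle's theorem places its zeroes in $N$ distinct intervals of the form $[j, j + 1]$. One substitution turns this polynomial into a rational approximation of $F$ which is visibly the product of a Pólya frequency factor and a completely monotone one. The approximation involves only $a(0), \ldots, a(N)$, and the limit is taken coefficient by coefficient. In particular, no estimate of the tail of $a$ is required, and nonsummable sequences need no separate treatment.
\end{remark}

\begin{remark}
The general plan (approximate, factorise, pass to the limit) comes from~\cite{ks,kw}, and for the two easy implications we follow the ideas of~\cite{kw}. The lemmas of Section~\ref{sec:pre} are classical in substance: Lemma~\ref{lem:cm} is a part of the Markov--Krein correspondence (see~\cite{kerov}), and Lemma~\ref{lem:closed} adapts the usual compactness argument for Thoma's parameters (compare~\cite{vk}). Our polynomials play the part that Jensen and Appell polynomials have in the work of Pólya and Schur~\cite{ps}; a related separation condition on zeroes is studied in~\cite{bks}. Apart from standard real analysis, we quote only the two basic facts on total positivity stated in Section~\ref{sec:pf}, and neither is used for \ref{it:a}$\implies$\ref{it:c}.
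\end{remark}

\begin{remark}
In the arXiv text of~\cite{kw}, condition~\ref{c:5} is worded as nonintegrability of $(1 - \ph(s)) / (1 - s)$ to the right of $1$. By~\ref{c:3}, either $\ph \le 1$ or $\ph \ge 1$ on some interval $(1, 1 + \delta)$, so the integral in~\ref{c:5} is well defined. In the first case the two wordings agree. Divergence to $-\infty$ in the second case must be excluded, since $\ph = 2 \cdot \ind_{(1, \infty)}$ gives a multiple of the sequence $k + 1$. The proof in~\cite{kw} uses the condition in the sense of~\ref{c:5}.
\end{remark}

Four sections follow. Section~\ref{sec:pre} collects definitions and three short lemmas. The new argument is in Section~\ref{sec:repr}, where the generating function of a bell-shaped sequence is factorised. In Section~\ref{sec:exp} we rewrite this factorisation as~\eqref{eq:main} and prove the remaining implications. Section~\ref{sec:examples} illustrates the method.

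\section{Preliminaries}
\label{sec:pre}

\subsection{Sequences and generating functions}

All sequences below vanish at negative indices. To keep it so, we use the backward difference $\nabla a(k) = a(k) - a(k - 1)$. Since $\nabla^n a(k) = \Delta^n a(k - n)$, this does not affect the number of sign changes. If $F(x) = \sum_k a(k) x^k$ is the generating function of $a$, then that of $\nabla^n a$ is $(1 - x)^n F(x)$. Products of generating functions correspond to convolutions $g * h(k) = \sum_{l = 0}^k g(k - l) h(l)$.

Sign changes are counted after deleting zero terms. We say that a sequence $d$ \emph{changes sign at $k$} when $d(k) \ne 0$ and the last nonzero term before $d(k)$ exists and has the opposite sign. Thus, if $k < l$ and $d(k) d(l) < 0$, then $d$ changes sign at some index in $(k, l]$.

Convergence of power series is always \emph{coefficientwise}. For series with constant term $1$ it is equivalent to convergence of their logarithms, because each coefficient of $\log F$ is a polynomial in those of $F$, and conversely.

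\subsection{Completely monotone sequences}

A nonzero sequence $h$ is \emph{completely monotone} when $(-1)^n \Delta^n h(k) \ge 0$ for all $n, k \in \N$. The sequences $w^k$ with $w \in [0, 1]$ have this property (here $0^0 = 1$), and so do their positive linear combinations. For a Borel function $\eta : (0, 1) \to [0, 1]$ and $|x| < 1$, let
\begin{equation}
\label{eq:H}
 H(x) = \exp \biggl( \int_0^1 \frac{x}{1 - u x} \, \eta(u) \, du \biggr) .
\end{equation}
If $\eta$ is the indicator of a finite union of disjoint intervals $(v_i, w_i)$, this becomes
\begin{equation}
\label{eq:interlace}
 H(x) = \prod_i \frac{1 - v_i x}{1 - w_i x} \, .
\end{equation}

\begin{lemma}
\label{lem:cm}
The Taylor coefficients of~\eqref{eq:H} form a completely monotone sequence.
\end{lemma}

\begin{proof}
In the case~\eqref{eq:interlace}, discard empty intervals and expand into partial fractions:
\[
 H(x) = \prod_i \frac{v_i}{w_i} + \sum_i \frac{\gamma_i}{1 - w_i x} \, , \qquad \gamma_i = \frac{w_i - v_i}{w_i} \prod_{j \ne i} \frac{w_i - v_j}{w_i - w_j} \, .
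\]
Since $w_i \notin (v_j, w_j]$ for $j \ne i$, we have $\gamma_i \ge 0$, which proves the claim. For general $\eta$, divide $(0, 1)$ into $r$ equal cells, and in each cell choose an interval whose length is the integral of $\eta$ over that cell. Let $\eta_r$ be the indicator of the union of these intervals. By uniform continuity of $u^k$, the moments $\int_0^1 u^k \eta_r(u) \, du$ tend to those of $\eta$ as $r \to \infty$. The moments of $\eta$ are the coefficients of $\log H$, so $H$ is a limit of functions~\eqref{eq:interlace}, and complete monotonicity passes to the limit.
\end{proof}

\subsection{Pólya frequency sequences}
\label{sec:pf}

A nonzero sequence $g$ is a \emph{Pólya frequency sequence} when all minors of the matrix $(g(k - l) : k, l \in \N)$ are nonnegative. Let
\begin{equation}
\label{eq:G}
 G(x) = e^{b x} \prod_{j = 1}^\infty \frac{1 + q_j x}{1 - p_j x} \, ,
\end{equation}
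where $b \ge 0$, $p_j \in [0, 1]$, $q_j \ge 0$ and $\sum_j (p_j + q_j) < \infty$. We quote two classical facts.
\begin{enumerate}[label={\rm(P\arabic*)}]
\item\label{P1} For $C > 0$ and $m \in \N$, the coefficients of $C x^m G(x)$ form a Pólya frequency sequence.
\item\label{P2} If $g$ is a Pólya frequency sequence and $d$ is any real sequence, then $g * d$ has at most as many sign changes as $d$.
\end{enumerate}
Fact~\ref{P1} is the elementary half of the theorem of Aissen, Edrei, Schoenberg and Whitney~\cite{aesw}; we do not need its deep converse. Fact~\ref{P2} is Schoenberg's theorem that a finite matrix with nonnegative minors does not increase the number of sign changes of a vector (see~\cite{schoenberg} or Chapter~5 in~\cite{karlin}), applied to $(g(k - l) : 0 \le k, l \le K)$ for every $K$.

\subsection{Convergence of generating functions}

Let $\E$ be the class of products $G H$, with $G$ as in~\eqref{eq:G} and $H$ as in~\eqref{eq:H}. Its members are holomorphic in the unit disc and equal to $1$ at the origin.

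\begin{lemma}
\label{lem:closed}
The class $\E$ is closed under coefficientwise convergence.
\end{lemma}

\begin{proof}
Near the origin we have $\log (G H) = \sum_{k \ge 1} \lambda_k x^k$, where
\begin{align}
\label{eq:l1}
 \lambda_1 & = b + \sum_j (p_j + q_j) + \int_0^1 \eta(u) \, du , \\
\label{eq:lk}
 \lambda_k & = \frac{1}{k} \sum_j \bigl( p_j^k - (-q_j)^k \bigr) + \int_0^1 u^{k - 1} \eta(u) \, du \qquad (k \ge 2) .
\end{align}
Along a convergent sequence in $\E$ each $\lambda_k$ converges, and in particular $\lambda_1$ is bounded by a constant $M$. Listing the numbers $p_j$ and the numbers $q_j$ in decreasing order, we get $p_j, q_j \le M / j$. Pass to a subsequence along which each $p_j$ and each $q_j$ converges, and $\eta$ converges weakly in $L^2(0, 1)$, necessarily to a function with values in $[0, 1]$. By dominated convergence, \eqref{eq:lk} holds for the limits. By Fatou's lemma, the limits of $p_j$ and $q_j$ are summable and~\eqref{eq:l1} holds for the limits with some $b \ge 0$. These parameters define a member of $\E$ with the required coefficients.
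\end{proof}

\subsection{Sign changes of differences}

We use Rolle's theorem in the following form.

\begin{lemma}
\label{lem:rolle}
Let $d$ be a sequence with limit zero and first nonzero term $d(k_0)$, which changes sign exactly at $k_1 < \ldots < k_n$, where $n \in \N$. Then $\nabla d$ changes sign in each of the $n + 1$ intervals
\begin{equation}
\label{eq:intervals}
 (k_0, k_1], \ \ldots, \ (k_{n - 1}, k_n], \ (k_n, \infty) .
\end{equation}
\end{lemma}

\begin{proof}
For $i = 0, \ldots, n$ we have $d(k_i - 1) d(k_i) \le 0$, so $\nabla d(k_i)$ is nonzero and has the sign of $d(k_i)$. These signs alternate. Since $\sum_{k > k_n} \nabla d(k) = -d(k_n)$, some term $\nabla d(k)$ with $k > k_n$ has the sign opposite to that of $\nabla d(k_n)$.
\end{proof}

\section{Generating functions of bell-shaped sequences}
\label{sec:repr}

The following result is the substance of the implication \ref{it:a}$\implies$\ref{it:c}.

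\begin{theorem}
\label{thm:repr}
The generating function of every bell-shaped sequence has the form
\begin{equation}
\label{eq:product}
 F(x) = C x^m G(x) H(x) ,
\end{equation}
with $C > 0$, $m \in \N$, $G$ as in~\eqref{eq:G} and $H$ as in~\eqref{eq:H}.
\end{theorem}

\begin{proof}
After shifting the sequence and dividing it by its first nonzero term, we may assume that $a(0) = 1$, and we have to show that $F \in \E$. The coefficient of $x^N$ in $(1 - x)^t F(x)$ is
\begin{equation}
\label{eq:P}
 P_N(t) = \sum_{k = 0}^N \frac{a(k)}{(N - k)!} \prod_{j = 0}^{N - k - 1} (j - t) .
\end{equation}
This is a polynomial in $t$ with leading term $(-t)^N / N!$, and $P_N(n) = \nabla^n a(N)$ for $n \in \N$. We fix $N \ge 1$ until the last of the four steps below.

\emph{Step 1.} Let $S(n)$ be the number of sign changes of $\nabla^n a$ at indices not exceeding $N$. Apply Lemma~\ref{lem:rolle} to $d = \nabla^n a$, for which $k_0 = 0$. Since $\nabla^{n + 1} a$ has only $n + 1$ sign changes, it has exactly one in each of the intervals~\eqref{eq:intervals}. The first $S(n)$ of these intervals are contained in $[0, N]$, and at most one more meets $[0, N]$. Hence
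\[
 S(n + 1) - S(n) \in \{0, 1\} .
\]
Clearly $S(0) = 0$. For large $n$ we have $S(n) = N$, because $\nabla^n a(k) = P_k(n)$ then has the sign $(-1)^k$ for $k = 0, \ldots, N$. Therefore the set
\[
 I = \{n \in \N : S(n + 1) = S(n) + 1\}
\]
has exactly $N$ elements, and $S(n)$ of them are smaller than $n$.

\emph{Step 2.} We claim that
\begin{equation}
\label{eq:zeroes}
 N! \, P_N(t) = \prod_{j \in I} (\tau_j - t) \qquad \text{with } \tau_j \in [j, j + 1] .
\end{equation}
The sequence $\nabla^n a$ starts with $1$, so $(-1)^{S(n)} P_N(n) \ge 0$ for $n \in \N$. The polynomial $Q(t) = \prod_{j \in I} (j + \frac12 - t)$ satisfies the same inequalities strictly. Thus, for $\eps \in (0, 1)$, the polynomial $(1 - \eps) N! \, P_N + \eps Q$ has a zero in $(j, j + 1)$ for every $j \in I$. Its leading term is $(-t)^N$, so it has the form of the right-hand side of~\eqref{eq:zeroes}. The claim follows by letting $\eps \to 0$ along a sequence for which the zeroes converge.

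\emph{Step 3.} Let $J = \{0, \ldots, N - 1\}$. Dividing~\eqref{eq:zeroes} by $\prod_{j \in J} (j - t)$ and using~\eqref{eq:P}, we obtain
\begin{equation}
\label{eq:ratio}
 \sum_{k = 0}^N a(k) \prod_{i = 1}^k \frac{N - i + 1}{N - i - t} = \frac{\prod_{j \in I} (\tau_j - t)}{\prod_{j \in J} (j - t)} \, .
\end{equation}
Substitute $t = N - N / x$, so that for every real $r$,
\[
 r - t = \frac{N}{x} \, L_r(x) , \qquad \text{where } L_r(x) = 1 - \Bigl( 1 - \frac{r}{N} \Bigr) x .
\]
As $I$ and $J$ have the same size, the factors $N / x$ on the right cancel, and~\eqref{eq:ratio} becomes
\begin{equation}
\label{eq:key}
 \sum_{k = 0}^N a(k) x^k \prod_{i = 1}^k \frac{N - i + 1}{N - i x} = \frac{\prod_{j \in I \setminus J} L_{\tau_j}(x)}{\prod_{j \in J \setminus I} L_j(x)} \times \prod_{j \in I \cap J} \frac{L_{\tau_j}(x)}{L_j(x)} \, .
\end{equation}
Call this rational function $F_N$. For $j \in I \setminus J$ we have $\tau_j \ge N$, so $L_{\tau_j}(x) = 1 + q x$ with $q \ge 0$. For $j \in J$ we have $L_j(x) = 1 - p x$ with $p \in (0, 1]$. The first factor on the right of~\eqref{eq:key} is therefore of the form~\eqref{eq:G}. The second one is~\eqref{eq:interlace} for the intervals $(1 - \tau_j / N, 1 - j / N)$, $j \in I \cap J$. These are disjoint and contained in $(0, 1)$, because $j \le \tau_j \le j + 1 \le N$. Hence $F_N \in \E$.

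\emph{Step 4.} Let $N \to \infty$. The coefficient of $x^l$ on the left of~\eqref{eq:key} involves only the terms with $k \le l$, and for fixed $i$ the factor $(N - i + 1) / (N - i x)$ tends to $1$ coefficientwise. Thus $F_N$ tends to $F$ coefficientwise, and $F \in \E$ by Lemma~\ref{lem:closed}.
\end{proof}

\section{Exponential representations}
\label{sec:exp}

We first check that~\eqref{eq:main} is another way of writing~\eqref{eq:product}.

\begin{lemma}
\label{lem:exp}
A function $F$ on $(0, 1)$ has the form~\eqref{eq:product} if and only if it equals the right-hand side of~\eqref{eq:main} for some $b \ge 0$, $c \in \R$ and a Borel function $\ph \ge 0$ satisfying \ref{c:1}--\ref{c:4}. In this case condition~\ref{c:5} is equivalent to
\begin{equation}
\label{eq:abel}
 \lim_{x \to 1^-} (1 - x) F(x) = 0 .
\end{equation}
\end{lemma}

\begin{proof}
Given the parameters of~\eqref{eq:product}, put, with the convention $1 / 0 = \infty$,
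\begin{equation}
\label{eq:phi}
 \ph(s) = m \ind_{(-\infty, 0)}(s) + \sum_j \ind_{(-\infty, -1/q_j)}(s) + \sum_j \ind_{(1/p_j, \infty)}(s) + \eta(1/s) \ind_{(1, \infty)}(s) .
\end{equation}
This function satisfies \ref{c:1}--\ref{c:3}, with the second sum as $\tilde\ph$. Since $\int_{1/p}^\infty s^{-2} ds = p$, condition~\ref{c:4} amounts to summability of $p_j$ and $q_j$.

Conversely, let $\ph \ge 0$ satisfy \ref{c:1}--\ref{c:4}. Replace the function $\tilde\ph$ from~\ref{c:3} by $\max\{\tilde\ph, 0\}$, and extend it by zero to $(-\infty, 1]$. Let $1 / p_j$ list the jump points of $\tilde\ph$, and let $-1 / q_j$ list those of $\ph$ in $(-\infty, 0)$. Each point is repeated according to the size of the jump, and a finite list of $p_j$ or $q_j$ is completed with zeroes. With $m = \ph(0^-)$ and $\eta(1/s) = \ph(s) - \tilde\ph(s)$, formula~\eqref{eq:phi} holds outside a countable set. There are finitely many jumps in every bounded interval, so $p_j$ and $q_j$ are summable by~\ref{c:4}.

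When $\ph$ is given by~\eqref{eq:phi}, the logarithmic derivative of the right-hand side of~\eqref{eq:main} is
\[
 b + \int_{-\infty}^\infty \frac{\ph(s) \, ds}{(s - x)^2} = b + \frac{m}{x} + \sum_j \frac{q_j}{1 + q_j x} + \sum_j \frac{p_j}{1 - p_j x} + \int_0^1 \frac{\eta(u) \, du}{(1 - u x)^2} \, .
\]
This is also the logarithmic derivative of $x^m G(x) H(x)$. The two functions thus differ by a positive constant factor, which is absorbed into $c$ or $C$.

Finally, choose $\delta \in (0, 1)$ so that $\tilde\ph$ is constant on $(1, 1 + \delta)$. Then $1 - \ph$ does not change sign on this interval, and as $x \to 1^-$,
\[
 \log \bigl( (1 - x) F(x) \bigr) = -\int_1^{1 + \delta} \frac{1 - \ph(s)}{s - x} \, ds + O(1) .
\]
By monotone convergence, this tends to $-\infty$ exactly when~\ref{c:5} holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\ref{it:a}$\implies$\ref{it:c}. The generating function of $a$ has the form~\eqref{eq:product} by Theorem~\ref{thm:repr}, and it satisfies~\eqref{eq:abel} because $a(k) \to 0$. Now apply Lemma~\ref{lem:exp}.

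\ref{it:c}$\implies$\ref{it:b}. Let $F$ be the right-hand side of~\eqref{eq:main} for any triple $b, c, \ph$ as in~\ref{it:c}. By Lemma~\ref{lem:exp}, $F$ satisfies~\eqref{eq:product} and~\eqref{eq:abel}. By~\ref{P1} and Lemma~\ref{lem:cm}, $C x^m G(x)$ generates a Pólya frequency sequence $g$, and $H(x)$ generates a completely monotone sequence $h$. Thus $F$ is the generating function of $g * h$.

On $(0, 1)$, the function $H$ and every factor of $G$ are at least $1$. If some $p_j$ were equal to $1$, we would have $(1 - x) F(x) \ge C x^m$, contrary to~\eqref{eq:abel}. So all $p_j$ are less than $1$, whence $G(1^-) < \infty$ and $g$ is summable. The sequence $h$ decreases to a limit $h(\infty) \ge 0$, and for $x \in (0, 1)$,
\[
 C x^m h(\infty) \le C x^m (1 - x) H(x) \le (1 - x) F(x) .
\]
Therefore $h(\infty) = 0$.

\ref{it:b}$\implies$\ref{it:a}. The sequence $a = g * h$ is nonnegative and nonzero, and it tends to zero by dominated convergence. Since $(-1)^n \nabla^n h(k) \ge 0$ for $k \ge n$ and $\nabla^n h(k) = 0$ for $k < 0$, the sequence $\nabla^n h$ has at most $n$ sign changes. By~\ref{P2}, the same is true of $\nabla^n a = g * \nabla^n h$. Lemma~\ref{lem:rolle} and induction on $n$ show that the number is exactly $n$.

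The proof of \ref{it:c}$\implies$\ref{it:b} started from an arbitrary admissible triple $b, c, \ph$, so the last assertion of the theorem is proved as well.
\end{proof}

\section{Examples}
\label{sec:examples}

Steps~3 and~4 in the proof of Theorem~\ref{thm:repr} use the bell shape only through~\eqref{eq:zeroes}. Together with Section~\ref{sec:exp}, this gives one more criterion. A sequence with $a(0) = 1$ and limit zero is bell-shaped if and only if, for every $N \ge 1$, the polynomial~\eqref{eq:P} factorises as in~\eqref{eq:zeroes} for some $N$-element set $I \subseteq \N$.

For the two-term sequence with $F(x) = 1 + q x$, $q \ge 0$, we find that
\[
 N! \, P_N(t) = (N - 1 + N q - t) \prod_{j = 0}^{N - 2} (j - t) , \qquad F_N(x) = \frac{1 + (q - 1/N) x}{1 - x / N} \, .
\]
The criterion is satisfied. This example also shows that $P_N$ can have integer zeroes, which is the reason for the perturbation in Step~2.

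For the Poisson weights, with $F(x) = e^{b x}$ and $b > 0$, the $P_N$ are constant multiples of the Charlier polynomials. Here~\eqref{eq:zeroes} reflects the familiar fact that the zeroes of polynomials orthogonal on $\N$ are separated by integers.

Finally, for the sequence $(1, 1, 1, 0, 0, \ldots)$ we have $6 P_3(t) = -t (t^2 - 6 t + 11)$, which has two nonreal zeroes. As $P_3$ depends only on the first four terms, no bell-shaped sequence begins with $1, 1, 1, 0$.

\begin{thebibliography}{00}

\bibitem{aesw}
M.~Aissen, A.~Edrei, I.~J.~Schoenberg, A.~Whitney,
\emph{On the generating functions of totally positive sequences}.
Proc. Natl. Acad. Sci. USA 37 (1951), 303--307.

\bibitem{bks}
P.~Brändén, I.~Krasikov, B.~Shapiro,
\emph{Elements of Pólya--Schur theory in the finite difference setting}.
Proc. Amer. Math. Soc. 144 (2016), 4831--4843.

\bibitem{hirschman}
I.~I.~Hirschman,
\emph{Proof of a conjecture of I.~J.~Schoenberg}.
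Proc. Amer. Math. Soc. 1 (1950), 63--65.

\bibitem{js}
W.~Jedidi, T.~Simon,
\emph{Diffusion hitting times and the bell-shape}.
Statist. Probab. Lett. 102 (2015), 38--41.

\bibitem{karlin}
S.~Karlin,
\emph{Total Positivity. Vol.~1}.
Stanford University Press, Stanford, 1968.

\bibitem{kerov}
S.~Kerov,
\emph{Interlacing measures}.
In: Kirillov's Seminar on Representation Theory, Amer. Math. Soc. Transl. Ser.~2, vol.~181, 1998, 35--83.

\bibitem{kwasnicki}
M.~Kwaśnicki,
\emph{A new class of bell-shaped functions}.
Trans. Amer. Math. Soc. 373 (2020), 2255--2280.

\bibitem{ks}
M.~Kwaśnicki, T.~Simon,
\emph{Characterisation of the class of bell-shaped functions}.
Math. Z. 301 (2022), 2659--2683.

\bibitem{kw}
M.~Kwaśnicki, J.~Wszoła,
\emph{Bell-shaped sequences}.
Studia Math. 271 (2023), 151--185; arXiv:2209.08641.

\bibitem{kw2}
M.~Kwaśnicki, J.~Wszoła,
\emph{Two-sided bell-shaped sequences}.
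arXiv:2404.11274.

\bibitem{ps}
G.~Pólya, I.~Schur,
\emph{Über zwei Arten von Faktorenfolgen in der Theorie der algebraischen Gleichungen}.
J. Reine Angew. Math. 144 (1914), 89--113.

\bibitem{schoenberg}
I.~J.~Schoenberg,
\emph{Über variationsvermindernde lineare Transformationen}.
Math. Z. 32 (1930), 321--328.

\bibitem{simon}
T.~Simon,
\emph{Positive stable densities and the bell-shape}.
Proc. Amer. Math. Soc. 143 (2015), 885--895.

\bibitem{vk}
A.~M.~Vershik, S.~V.~Kerov,
\emph{Asymptotic theory of characters of the symmetric group}.
Funct. Anal. Appl. 15 (1981), 246--255.

\bibitem{wszola}
J.~Wszoła,
\emph{First passage locations for two-dimensional lattice random walks and the bell-shape}.
arXiv:2501.14393.

\end{thebibliography}

\end{document}
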